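\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact disorder-driven metal-insulator transition on a deformable Bethe lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the disordered Holstein model with classical
phonons on Bethe lattices of large coordination $z$, without any closure
approximation. On a rigid lattice of half bandwidth $D$, the disorder needed to
reach an insulator diverges as $D\sqrt z\ln z$. We prove that any
electron-phonon coupling $\lambda>0$ removes this divergence. For $z\to\infty$
the solution is unique and has a continuous transition at a disorder $W_c$
between $D/(4\lambda)-\lambda D$ and $D/(2\lambda)$. The average and typical
densities of states vanish as $(W_c-W)^{1/2}$, and a gap then opens as
$(W-W_c)^{3/2}$. The insulator survives the rare regions present at large
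finite $z$. Above a fixed multiple of $D/\lambda$, the spectral weight near the
Fermi energy vanishes faster than any power, at disorder strengths for which
the rigid lattice has extended states.
\end{abstract}

\maketitle

\paragraph{Introduction.---}

A deformable lattice responds to the charge trapped by impurities, and thereby
deepens the potential that trapped it. Anderson pointed out that this feedback
should expel localized levels from the Fermi energy \cite{Anderson72}. The idea
was later pursued near a mobility edge \cite{Cohen}, and simulations of finite
samples do show a strong loss of low-energy spectral weight \cite{Kumar,Xiao}.

A microscopic theory of the resulting metal-insulator transition (MIT) was given
by Di Sante, Fratini, Dobrosavljevi\'c and Ciuchi \cite{DiSante}. Combining
dynamical mean-field theory (DMFT) \cite{DMFT} with typical medium theory (TMT),
they found numerically that a weak coupling lowers the critical disorder, opens
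a mobility gap, and changes the order-parameter exponent from $1$ to $1/2$.
The same authors then used the coherent potential approximation (DMFT-CPA) to
trace the Mooij correlations to this polaronic mechanism \cite{Mooij}.

Both treatments close the equations by an approximation, which makes the true
phase boundary hard to infer. For a rigid semicircular band TMT gives a critical
disorder of $1.36D$, whereas on the Bethe lattice the threshold grows as
$D\sqrt z\ln z$ \cite{ACAT,Bapst}. Rigorous work has addressed other regimes:
strong coupling \cite{Aubry}, a single electron \cite{Mavi}, or the persistence
of localization that is already present without interactions \cite{HF}. To our
knowledge it has not been proved that a weak coupling can turn the extended phase
of a disordered system into an insulator, nor determined where this happens.

In this Letter we answer both questions on the Bethe lattice, for the adiabatic
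model of Ref.~\cite{DiSante}. We first solve the limit $z\to\infty$, obtaining
the phase boundary and the exponents analytically. We then prove that the
insulator exists at finite $z$, where rare regions and interference are fully
present.

\paragraph{Model and methods.---}

We consider spinless electrons coupled to classical displacements $X_x$,
\begin{equation}
H=-t\sum_{\langle xy\rangle}(c_x^\dagger c_y+{\rm h.c.})+\sum_x\epsilon_xn_x
-g\sum_xX_x\left(n_x-\tfrac12\right)+\frac K2\sum_xX_x^2 ,
\end{equation}
at zero temperature and zero chemical potential. The $\epsilon_x$ are independent
and uniform in $[-W,W]$, and each site has $z$ neighbors. We set
\[
s=zt^2=D^2/4,\qquad U=g^2/K=2\lambda D .
\]
The electrons feel the potential $u_x=\epsilon_x-gX_x$, so their one-body
Hamiltonian is $h=u-tA$, with $A$ the adjacency matrix. A ground state of a finite
sample is a global minimum of
\begin{equation}
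F(u)=\frac1{2U}\sum_x(u_x-\epsilon_x)^2-\frac12{\rm Tr}\,|h| .
\label{eq:F}
\end{equation}

Every ground state obeys two exact inequalities,
\begin{equation}
|u_x-\epsilon_x|\le\frac U2,\qquad
\sum_x|\phi_x|^4\le\frac8U\,\|h\phi\|\,\|\phi\|^3\quad\text{for all }\phi .
\label{eq:stab}
\end{equation}
To see this, write ${\rm Tr}|h|=\max{\rm Tr}(hS)$ over Hermitian $S$ with
$\|S\|\le1$. The maximum is attained at $S={\rm sgn}\,h$, with zero modes
assigned $+1$. Minimizing in $u$ at fixed $S$ gives $u_x-\epsilon_x=US_{xx}/2$,
and hence the first inequality.

Next, the change $S\to S+Q$, $u_x\to u_x+UQ_{xx}/2$ costs
$-\frac12{\rm Tr}(hQ)-\frac U8\sum_xQ_{xx}^2$, which cannot be negative. Taking
$Q=\mp2|\psi\rangle\langle\psi|$ for a unit vector with $S\psi=\pm\psi$ gives
\[
\langle\psi,|h|\psi\rangle\ge\frac U2\sum_x|\psi_x|^4 .
\]
A general $\phi$ splits into two such components, each obeying
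$\|\phi_\pm\|_4^4\le(2/U)\|h\phi_\pm\|\|\phi_\pm\|^3$. The triangle and H\"older
inequalities then give the second bound in Eq.~(\ref{eq:stab}). This is an exact
form of the familiar estimate that a level is displaced by $U$ times its inverse
participation ratio \cite{Anderson72,Cohen,FIY}.

\paragraph{The transition at infinite coordination.---}

We realize the Bethe lattice as a random $z$-regular graph with $N$ sites, and
let first $N\to\infty$ and then $z\to\infty$ at fixed $D,W,\lambda$. Define
$\alpha=U/\pi$ and $\beta=s/W$, and consider the equations
\begin{subequations}\label{eq:sc}
\begin{align}
\frac{\epsilon}{v(\epsilon)}+\alpha\int_0^\infty\frac{d\eta}{v(\epsilon)^2+Y(\eta)^2}&=1,
&&0<\epsilon\le W,\label{eq:v}\\
\frac{\eta}{Y(\eta)}+\beta\int_0^W\frac{d\epsilon}{v(\epsilon)^2+Y(\eta)^2}&=1,
&&\eta>0 .\label{eq:Y}
\end{align}
\end{subequations}
They are the particle-hole symmetric DMFT-CPA equations: $v$ is the renormalized
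site energy, and $Y-\eta$ is the hybridization at imaginary frequency $\eta$.
We write $a=v(0^+)$ for the polaron gap in the distribution of $u$, and
$\Gamma=Y(0^+)$. The symbol $\asymp$ means that the ratio of the two sides stays
between two positive constants.

\medskip\noindent
\textbf{Result 1.} \textit{Equations (\ref{eq:sc}) have exactly one positive
solution. In every ground state the empirical distribution of $(\epsilon_x,u_x)$
converges in probability to that of
$(\epsilon,{\rm sgn}(\epsilon)v(|\epsilon|))$. The density of states (DOS)
converges to a continuous function $\rho$, with $\rho(0)=\Gamma/(\pi s)$. For
$0<\lambda<1/2$ there is a single critical disorder $W_c$, such that $\rho(0)>0$
for $W<W_c$ and $\rho$ has a gap $(-E_g,E_g)$ for $W>W_c$. It obeys
\begin{equation}
\frac D{4\lambda}-\lambda D\le W_c<\frac D{2\lambda},\qquad
\frac\pi8<\lim_{\lambda\to0}\frac{\lambda W_c}D\le\frac12 .
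\label{eq:Wc}
\end{equation}
The polaron gap $a$ opens strictly before $W_c$. Close to the transition,
\begin{equation}
\rho(0)\asymp\rho_{typ}(0)\asymp(W_c-W)^{1/2},\qquad E_g\asymp(W-W_c)^{3/2},
\label{eq:exp}
\end{equation}
where $\rho_{typ}$ is the geometric average of the local DOS.}
\medskip

We first show that the global minimum of Eq.~(\ref{eq:F}) solves
Eqs.~(\ref{eq:sc}). Consider any bounded potential, however it is correlated with
the graph and the disorder. Its average Green's function satisfies in the limit
\begin{equation}
G(\zeta)=\left\langle\frac1{u-\zeta-sG(\zeta)}\right\rangle ,
\label{eq:pastur}
\end{equation}
where the brackets denote the site average (Supplemental Material, part A).
Along a subsequence the distribution of $(\epsilon,u)$ converges, and $F/N$
tends to
\[
\mathcal F=\frac{\langle(u-\epsilon)^2\rangle}{2U}
-\frac1\pi\int_0^\infty[\mathcal L(\eta)-\ln\eta]\,d\eta,\qquad
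\mathcal L(\eta)=\int\rho(E)\ln|E-i\eta|\,dE .
\]
For a ground state, $\mathcal F$ cannot exceed its value on any bounded trial
potential $u_x=f(\epsilon_x)$.

For $Y>0$ introduce
\[
\varphi(\xi,Y)=\tfrac12\left\langle\ln[(u-\xi)^2+Y^2]\right\rangle
+\frac{\xi^2-(Y-\eta)^2}{2s}.
\]
Equation (\ref{eq:pastur}) says that $\varphi$ is stationary at
$\xi+i(Y-\eta)=sG(i\eta)$. The stationary value is $\mathcal L(\eta)$, since both
have $\eta$-derivative ${\rm Im}\,G$ and they agree as $\eta\to\infty$.

Now $\varphi$ is strictly concave in $Y^2$, so at fixed $\xi$ it has a unique
maximum, where $\varphi_{YY}<0$. It is also harmonic in $(\xi,Y)$. Therefore
\[
\frac{d^2}{d\xi^2}\max_Y\varphi=-\frac{\varphi_{YY}^2+\varphi_{\xi Y}^2}{\varphi_{YY}}>0,
\qquad
\mathcal L=\min_\xi\max_Y\varphi\le\max_Y\varphi(0,Y).
\]
Equality holds when $u$ is symmetrically distributed. Using also
$(u-\epsilon)^2\ge(|u|-|\epsilon|)^2$, we obtain
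$\mathcal F\ge\min_Y\Phi[|u|,Y]$, where
\[
\Phi[v,Y]=\frac{\langle(v-|\epsilon|)^2\rangle}{2U}
+\frac1\pi\int_0^\infty d\eta\left[\frac{(Y-\eta)^2}{2s}
-\frac12\left\langle\ln\frac{v^2+Y^2}{\eta^2}\right\rangle\right].
\]
This functional is strictly convex in the variables $v^2$ and $Y^2$. (Convexity
in a squared potential was exploited for clean lattices in Ref.~\cite{KL}.)

Let $Y$ be optimal for $|u|$, and let $v(|\epsilon|)$ minimize $\Phi$ at this
$Y$. Then
\[
\mathcal F[u]\ge\Phi[|u|,Y]\ge\Phi[v,Y]\ge\mathcal F[{\rm sgn}(\epsilon)v]\ge\mathcal F[u].
\]
All of these are thus equalities. Hence $u={\rm sgn}(\epsilon)v(|\epsilon|)$, and
$v$ and $Y$ are each optimal given the other. These two conditions are
Eqs.~(\ref{eq:sc}). The uniqueness proved next shows that all subsequences have
the same limit.

\paragraph{Polaron gap and critical behavior.---}

Each of Eqs.~(\ref{eq:sc}) has a unique positive root once the other function is
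given, because its left side is decreasing. The roots are continuous and
increasing, and
\[
\epsilon<v\le\epsilon+U/2,\qquad \eta<Y\le\eta+\pi\beta/2 .
\]
Moreover $Y/\eta$ is decreasing by Eq.~(\ref{eq:Y}). It follows that
$v-\epsilon=\alpha\int_0^\infty d\tau/[1+Y(v\tau)^2/v^2]$ is increasing.

The DOS defined by Eq.~(\ref{eq:pastur}) is continuous \cite{Biane}, so
$\rho(0)=\Gamma/(\pi s)$. Letting $\eta\to0$ in Eq.~(\ref{eq:Y}) shows that
\begin{equation}
\Gamma>0\quad\Longleftrightarrow\quad R\equiv\beta\int_0^W\frac{d\epsilon}{v^2}>1 .
\end{equation}
The rest of the argument has five steps.

(i) \textit{The quantities $a$ and $\Gamma$ cannot both vanish.} If they did,
$\epsilon\to0$ in Eq.~(\ref{eq:v}) would give $\alpha\int d\eta/Y^2\le1$, and so
\[
\frac\epsilon v\ge\alpha\int_0^\infty\frac{v^2\,d\eta}{Y^2(v^2+Y^2)} .
\]
For any small $\omega>0$ choose $\epsilon,\eta$ with $v(\epsilon)=Y(\eta)=\omega$.
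Keeping only frequencies below $\eta$ gives $\epsilon\ge\alpha\eta/(2\omega)$.
In the same way $\eta\ge\beta\epsilon/(2\omega)$. Thus $4\omega^2\ge\alpha\beta$,
which is false for small $\omega$.

(ii) \textit{The solution is unique.} Take two solutions and put $\Pi=v^2+Y^2$.
Multiply the difference of Eqs.~(\ref{eq:v}) by $(v^2-v'^2)/\alpha$, and that of
Eqs.~(\ref{eq:Y}) by $(Y^2-Y'^2)/\beta$. Integrating and adding gives
\[
\int\frac\epsilon\alpha\Big(\frac1v-\frac1{v'}\Big)(v^2-v'^2)\,d\epsilon
+\int\frac\eta\beta\Big(\frac1Y-\frac1{Y'}\Big)(Y^2-Y'^2)\,d\eta
+\iint\Big(\frac1\Pi-\frac1{\Pi'}\Big)(\Pi-\Pi')\,d\epsilon\,d\eta=0 .
\]
No integrand is positive, so the solutions coincide. All integrals converge
absolutely. Indeed $\Pi$ is bounded below by (i), and both differences of squares
are bounded because $Y-\eta\le s/\eta$.

The proof also covers $W=\infty$ at fixed $\alpha,\beta$. In that case
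$0\le\epsilon+U/2-v\le\pi\alpha\beta/(2\epsilon)$, and similarly for $Y$, so the
differences of squares are again bounded.

(iii) \textit{The solution is monotone and continuous in $W$.} Put $\epsilon=Wq$
with $0<q\le1$. Given a function $v(q)$, solve Eq.~(\ref{eq:Y}) for $Y$ and then
Eq.~(\ref{eq:v}) for a new function $T_Wv$. The map $T_W$ preserves order. If
$T_Wv\ge v$, its iterates increase to the unique solution $v_W$, so
$v_W\ge T_Wv$. The same holds with the inequalities reversed.

For $W'>W$ and $\delta=(W+U/2)^2(W'^2/W^2-1)$ we claim that
\begin{equation}
v_{W'}-v_W\ge(W'-W)q,\qquad v_{W'}^2-v_W^2\le\delta,\qquad
0\le\Gamma_W^2-\Gamma_{W'}^2\le\delta .
\label{eq:cmp}
\end{equation}
The first bound follows by applying $T_{W'}$ to $v_W$, since $v-\epsilon$ is
increasing. For the others, try $\tilde v^2=v_W^2+\delta$. Equation (\ref{eq:Y})
gives $\tilde Y^2\ge Y_W^2-\delta$, so $\tilde\Pi\ge\Pi_W$. Also
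$W'/\tilde v\le W/v_W$. Hence $T_{W'}\tilde v\le\tilde v$, which implies
$v_{W'}\le\tilde v$ and $Y_{W'}\ge\tilde Y$.

(iv) \textit{Location of the transition.} When $R\le1$, $Y$ ranges over
$(0,\infty)$ and can replace $\eta$ as the integration variable in
Eq.~(\ref{eq:v}). Using
\[
\int_0^\infty\frac{v}{v^2+Y^2}\,\partial_Y\Big(\frac{Y}{v'^2+Y^2}\Big)dY=\frac{\pi}{2(v+v')^2}
\]
eliminates the frequency altogether:
\begin{equation}
v(\epsilon)=\epsilon+\frac U2\left[1-\beta\int_0^W\frac{d\epsilon'}{[v(\epsilon)+v(\epsilon')]^2}\right].
\label{eq:ins}
\end{equation}
For $W\ge4s/U$ take the trial function $v_0=\epsilon+U/4$. It has $R<1$, and it
makes the bracket larger than $1/2$. Hence $T_Wv_0\ge v_0$, and the solution has
$R<1$ too. Conversely, $v\le\epsilon+U/2$ gives $R\ge4s/[U(U+2W)]$, which exceeds
$1$ for $W<2s/U-U/2$.

Since $\Gamma$ is monotone and continuous, it vanishes from a single point $W_c$
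onward, and $W_c$ obeys the first part of Eq.~(\ref{eq:Wc}). By (i), $a>0$ at
$W_c$. By Eq.~(\ref{eq:cmp}), $a>0$ also slightly below $W_c$, and $R$ is
continuous and strictly decreasing there. The exact phase boundary is therefore
Eq.~(\ref{eq:ins}) together with $R=1$. As a check, for $W\to0$ these conditions
give $v=D/2=3U/8$, the known clean threshold $\lambda=2/3$ \cite{Millis}.

(v) \textit{Exponents.} Let $v_c$ be the solution at $W_c$. For $W<W_c$,
\[
s\int_0^1\frac{dq}{v_W^2+\Gamma^2}=1=s\int_0^1\frac{dq}{v_c^2}.
\]
So $\Gamma^2$ is an average of $v_c^2-v_W^2$, with the weight
$1/[v_c^2(v_W^2+\Gamma^2)]$. Near $W_c$ this weight is bounded above and below,
and Eq.~(\ref{eq:cmp}) gives $\Gamma^2\asymp W_c-W$. The local DOS at the Fermi
energy is $\Gamma/[\pi(v^2+\Gamma^2)]$, so $\rho_{typ}(0)\asymp\Gamma$ as well.

For $W>W_c$ the same bounds give $1-R\asymp W-W_c$. With $\omega=\zeta+sG$,
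Eq.~(\ref{eq:pastur}) reads
\[
\zeta(\omega)=(1-R)\,\omega-s\,\omega^3\int_0^1\frac{dq}{v^2(v^2-\omega^2)} .
\]
The gap is the image of the interval around $\omega=0$, within $(-a,a)$, on which
$\zeta'(\omega)>0$ \cite{Biane}. Hence $E_g\asymp(1-R)^{3/2}$ near $W_c$, which
completes Eq.~(\ref{eq:exp}).

\paragraph{Weak coupling and self-duality.---}

Measure energies in units of $U$, and lower $\lambda$ at fixed
$\lambda W/D=\pi\alpha/(8\beta)$. The only change in Eqs.~(\ref{eq:sc}) is that
the upper limit $W$ grows. By the comparison argument in (iii), $v$ decreases
while $Y$ and $R$ increase, so a metal remains a metal. Thus $\lambda W_c/D$ is
nondecreasing as $\lambda\to0$, and has a limit not larger than $1/2$.

By dominated convergence, the limiting functions solve Eqs.~(\ref{eq:sc}) with
$W=\infty$. These equations are invariant under
\[
(\epsilon,v,\alpha)\longleftrightarrow(\eta,Y,\beta),
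\]
a duality that exchanges the polaron gap $a$ with the metallic order parameter
$\Gamma$. At the self-dual point $\lambda W/D=\pi/8$, uniqueness forces
$a=\Gamma$, and both are positive by (i). So $R>1$ in the limit. By monotone
convergence, $R>1$ already at small nonzero $\lambda$. This proves the second part
of Eq.~(\ref{eq:Wc}), and with it Result 1. At weak coupling, $W_c$ is thus fixed
between $0.39D/\lambda$ and $0.5D/\lambda$.

\paragraph{Rare regions at finite coordination.---}

At finite $z$ the lattice contains arbitrarily large regions of weak disorder,
and one may ask whether they restore the metal. On a rigid Bethe lattice, rare
resonances are indeed enough to produce extended states \cite{AW}. We now show
that the deformable lattice stays insulating.

By a ground state of the infinite Bethe lattice we mean any local limit of
finite-sample ground states, charge-ordered ones included. Such a limit inherits
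Eq.~(\ref{eq:stab}), which is the only property we use. Let $\mu_x$ be the spectral
measure of $h$ at site $x$, and $P^F$ the projector on negative energies.
An overbar denotes the disorder average.

\medskip\noindent
\textbf{Result 2.} \textit{There is a numerical constant $C_0$ with the following
property. For every $\lambda>0$ there is $z_0(\lambda)$ such that, for all
$z\ge z_0$ and all $W\ge C_0D/\lambda$, every ground state obeys
\begin{equation}
\overline{\mu_0([-E,E])}\le C_\gamma\,e^{-(U/E)^\gamma},\qquad
\overline{\sum_{|y|>r}|P^F_{0y}|^2}\le C\,e^{-r^{1/4}},
\label{eq:soft}
\end{equation}
for every $\gamma<1$. Here $|y|$ is the distance from the origin, and the
constants do not depend on $E$ or $r$. At the same $W$ and large enough $z$, the
rigid lattice has absolutely continuous spectrum around $E=0$.}
\medskip

The proof is given in parts B--E of the Supplemental Material. Equation
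(\ref{eq:stab}) pushes $u_x$ away from zero on every site with a typical
environment, and these sites form a gapped background. The remaining sites are
grouped into clusters. Stability forbids a cluster of $n$ sites from carrying a
level much closer than $U/n$ to the Fermi energy, and large clusters are
exponentially rare.

The spectral weight available for excitations of energy $E$ therefore vanishes
faster than any power of $E$. The density matrix is short ranged, even when summed
over all distant sites.

\paragraph{Concluding remarks.---}

The sequence found numerically in Ref.~\cite{DiSante}, a polaron transition
followed by a continuous MIT with exponent $1/2$, is exact at infinite
coordination. The exact solution also changes the picture in two ways. The
average DOS vanishes together with the typical one. The coupling also does much
more than shift the Anderson transition: it replaces a threshold that diverges
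with $z$ by one of order $D/\lambda$.

These results concern classical phonons, zero temperature and large coordination.
The sharp boundary and the exponents are established only for $z\to\infty$. At
finite $z$ our constants are far from optimal (the proof gives
$C_0=3.5\times10^8$), and we have not determined whether the rare states left
inside the gap are localized. Finite dimensions, quantum phonons and
finite-temperature transport are not treated here.

\section*{Supplemental Material}

\paragraph{A. The limit of large coordination.---}

With probability tending to one, a random regular graph has two properties. All
but $o(N)$ sites have a tree-like neighborhood of any fixed radius. All
eigenvalues of $A$ except the largest are at most $3\sqrt z$ in modulus
\cite{Friedman}.

Fix $\zeta$ with ${\rm Im}\,\zeta=\eta>0$. On a tree,
$G_{xx}^{-1}=u_x-\zeta-t^2\sum_{y\sim x}G_{yy}^{(x)}$, where the superscript means
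that $x$ is removed, and $|G_{yy}^{(x)}-G_{yy}|\le t^2/\eta^3$. The resolvent can be
approximated by polynomials in $h$, uniformly over bounded potentials. Hence, on
all but $o(N)$ sites of the graph,
\[
G_{xx}^{-1}=u_x-\zeta-\frac sz\sum_{y\sim x}G_{yy}+O(1/z)+o(1).
\]
By the eigenvalue bound, $z^{-1}\sum_{y\sim x}G_{yy}$ differs from the site average
$G$ by at most $3/(\eta\sqrt z)$ in root mean square. So
$G_{xx}-(u_x-\zeta-sG)^{-1}$ tends to zero in mean square, and every limit of $G$
solves Eq.~(\ref{eq:pastur}). That equation has a unique solution with
${\rm Im}\,G>0$ \cite{Pastur}, so the DOS converges. Since
$N^{-1}{\rm Tr}\,h^2=\langle u^2\rangle+s$ is bounded, $N^{-1}{\rm Tr}|h|$
converges too. The expression for $\mathcal F$ follows from
$|E|=\frac2\pi\int_0^\infty\ln(|E-i\eta|/\eta)\,d\eta$.

\paragraph{B. Irregular sites and clusters.---}

We now work on the infinite tree rooted at $0$, where $\|tA\|\le D$. Set
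$b=10^{-4}$ and $\beta_0=b^2U/28$. The assumption $W\ge C_0D/\lambda$ with
$C_0=3.5/b^2$ means that $\beta\le\beta_0$. Call $x$ \textit{regular} if
\begin{equation}
\Big|t^2\sum_{y\text{ child of }x}(\epsilon_y-iU)^{-1}\Big|\le2\beta_0 .
\label{eq:reg}
\end{equation}
These events are independent for different $x$. The mean of the sum has modulus at
most $\pi\beta_0/2$, and each term is bounded by $s/(zU)$. By Hoeffding's
inequality, a site is irregular with probability at most $p=4e^{-c\lambda^4z}$,
where $c>0$ is a numerical constant.

We group the irregular sites on a hierarchy of scales, in the spirit of
Ref.~\cite{FS}. Let $L$ be a large multiple of $4$, to be fixed below as a
function of $\lambda$ only. Define
\[
n_0=1,\qquad n_j=L^{4^j}\ \ (j\ge1),\qquad r_j=L^{j+1}2^{j(j+1)},\qquad r_{-1}=0 .
\]
Then $r_j\le L\sqrt{n_j}$ and $r_j=n_j^{o(1)}$ as $j\to\infty$. Also
$r_j=4^jL\,r_{j-1}$ for $j\ge1$.

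A cluster is a connected set of sites. Its \textit{mass} $m$ is the number of
irregular sites in it, and its \textit{level} is the $j$ with $n_j\le m<n_{j+1}$.
Given disjoint clusters, let $d$ be the distance on the tree with each cluster
contracted to a point. Start with every irregular site as its own cluster.
Whenever two clusters have $d\le r_j$, with $j$ the lower of their levels, merge
them with the path joining them and all clusters met by that path. Always treat
first a pair having a member closest to the origin.

At every stage a cluster $\mathcal C$ of mass $m$ obeys
\begin{equation}
|\mathcal C|\le f(m)\equiv\kappa m-2L\sqrt m\le\kappa m,\qquad\kappa=2L+1 .
\label{eq:size}
\end{equation}
Indeed $f(1)=1$ and $f$ is superadditive. A merger of masses $m\ge m'$ adds at most
$L\sqrt{m'}$ new sites, and $f(m+m')\ge f(m)+f(m')+L\sqrt{m'}$.

There are at most $(ez)^k$ connected sets of $k$ sites through a given site. Each
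contains $m$ irregular sites with probability at most $2^kp^m$. Choose $z_0$ so
that $p(2ez)^{\kappa+2}\le1/e$ for $z\ge z_0$. Then, except with probability
$4e^{-n}$, no connected set through a given site has $m\ge n$ irregular sites and
at most $(\kappa+2)m$ sites in all. This has two consequences.

First, almost surely every cluster stops growing. The final clusters satisfy
$d(\mathcal C,\mathcal C')>r_j$, with $j$ the lower of their levels. Let $B$ be
their union. Each site outside $B$ is regular and has at most one neighbor in $B$.

Second, except with probability $4e^{-n}$,
\begin{equation}
\text{no cluster of mass}\ge n\text{ lies within }d\text{-distance }n\text{ of the origin.}
\label{eq:good}
\end{equation}
Otherwise the path to it, together with the clusters it meets, would be a set of
the excluded kind.

\paragraph{C. The background is gapped.---}

Let $x$ be regular, and let complex numbers $w_y$ on its children obey
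$|w_y|\ge bU$ and $|w_y-\epsilon_y|\le U$. Then $|\epsilon_y-iU|\le3|w_y|/b$, so
\[
\left|w_y^{-1}-(\epsilon_y-iU)^{-1}\right|\le\frac6b\,{\rm Im}\,(\epsilon_y-iU)^{-1}.
\]
Sum over the children and use Eq.~(\ref{eq:reg}). We allow up to two children to be
omitted, and up to two further terms with $|w_y|\ge bU$ to be added. This gives
\begin{equation}
\Big|t^2\sum_yw_y^{-1}\Big|\le\frac{14\beta_0}b+\frac{4t^2}{bU}\le bU ,
\label{eq:boot}
\end{equation}
provided $z\ge1/(2b^2\lambda^2)$, which we include in the choice of $z_0$.

On a finite subtree the cavity recursion reads $w_y=u_y-\zeta-\Delta_y$, with
$\Delta_y=t^2\sum_{y'}w_{y'}^{-1}$ summed over the neighbors farther from the
center. We apply Eq.~(\ref{eq:boot}) to it twice.

First take $\zeta=ibU$, on a ball centered at a site $x\notin B$. All $w_y$ have
${\rm Im}\,w_y\le-bU$. We claim that $|\Delta_y|\le bU$ for $y\notin B$. This holds
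on the surface, where $\Delta_y=0$. Wherever it holds, $|w_y-\epsilon_y|\le U$, so
Eq.~(\ref{eq:boot}) propagates it inward. The exceptional terms come from the
parent, the direction of $x$, and the possible neighbor in $B$.

Letting the ball grow gives $G_{xx}=(u_x-ibU-\Delta_x)^{-1}$, with
$|\Delta_x|\le bU$ and ${\rm Im}\,\Delta_x\ge0$. If $|u_x|\le3bU$, it would follow
that ${\rm Im}\,G_{xx}\ge1/(17bU)$.

On the other hand, apply Eq.~(\ref{eq:stab}) to $\phi=1_{[-E,E]}(h)\delta_x$.
This gives $\mu_x([-E,E])\le\sqrt{8E/U}$, and after integration
\[
{\rm Im}\,G_{xx}(i\eta)\le\frac{\pi}{\sqrt{U\eta}} .
\]
At $\eta=bU$ the two bounds are incompatible, because $17\pi\sqrt b<1$. Hence
$|u_x|>3bU$ for all $x\notin B$.

Next take $\zeta$ real with $|\zeta|\le bU$, and restrict $h$ to a ball around the
origin with $B$ deleted. Now $|\Delta_y|\le bU$ implies $|w_y|>bU$, so the same
induction applies. The determinant of the restricted operator $h-\zeta$ is
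$\prod_yw_y\ne0$. Thus the restriction has no eigenvalue in $[-bU,bU]$, whatever
the radius. Splitting any $\phi$ into its parts on and off $B$, we conclude that
\begin{equation}
\|\phi\|\le\frac{\|h\phi\|}{bU}+M\|1_B\phi\|,\qquad M=1+\frac D{bU}.
\label{eq:bg}
\end{equation}

\paragraph{D. Induction over scales.---}

Let $P=1_{[-E,E]}(h)$. For a set $\Omega$, put $\mathcal N(\Omega)=\|1_\Omega P\|$,
and let $\Omega^r$ be the set of sites within $d$-distance $r$ of it. The function
$\mathcal N$ is monotone, subadditive and at most $1$. It satisfies
$\|1_\Omega hP\|\le E\,\mathcal N(\Omega)$ and
$\mathcal N(\{0\})^2=\mu_0([-E,E])$. Below, $\psi$ is any unit vector in the range
of $P$.

Let $\ell=\lceil8D/(bU)\rceil$, and take $L\ge\ell$ and $E\le bU/8$. Apply
Eq.~(\ref{eq:bg}) to $\chi\psi$, with
$\chi=\max[0,1-d(\cdot,\Omega)/\ell]$. The commutator $[h,\chi]$ has norm at most
$D/\ell$ and is supported in $\Omega^\ell$. Hence
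\begin{equation}
\mathcal N(\Omega)\le\tfrac14\mathcal N(\Omega^\ell)+M\mathcal N(B\cap\Omega^\ell).
\label{eq:A}
\end{equation}

Fix $n\ge3$, let $J$ be the level of the mass $n$, and call clusters of mass below
$n$ \textit{light}. Put
\[
\theta_j=\frac{2^{-j}}{24M},\qquad
\Lambda_j=\frac{8\kappa\min(n,n_{j+1})}{U\theta_j^3},
\]
and assume that $\Lambda_jE\le\theta_j$ for $j\le J$. Since $16^J\le\ln^2n$, this
is guaranteed by
\begin{equation}
E\le\frac{c_1U}{n\ln^2n},
\label{eq:En}
\end{equation}
with $c_1>0$ depending only on $\lambda$. We prove by induction on $j$ that
\begin{equation}
\mathcal N(Z)\le3\theta_j\,\mathcal N(Z^{r_j})
\quad\text{for every union $Z$ of light clusters of level $j$.}
\label{eq:ind}
\end{equation}

Suppose this is known below level $j$. Insert it in Eq.~(\ref{eq:A}), and use
$3M\sum_j\theta_j=1/4$. We find that
\begin{equation}
\mathcal N(\Omega)\le\tfrac12\mathcal N(\Omega^{\ell+r_{j-1}})
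\quad\text{if $\Omega^\ell$ meets only light clusters of level below $j$.}
\label{eq:half}
\end{equation}
For $j=0$ this is just Eq.~(\ref{eq:A}) away from $B$.

For a light cluster $\mathcal C$ of level $j$, Eqs.~(\ref{eq:stab}) and
(\ref{eq:size}) give
\[
\|1_{\mathcal C}\phi\|^4\le|\mathcal C|\sum_x|\phi_x|^4
\le(\Lambda_j\|h\phi\|)\,(\theta_j\|\phi\|)^3 ,
\]
and so
$\|1_{\mathcal C}\phi\|^2\le\theta_j^2\|\phi\|^2+\Lambda_j^2\|h\phi\|^2$.
Take $\phi=1_{\mathcal C^r}\psi$ with $r=r_j/4$. The commutator of $h$ with this
cutoff has norm at most $D$, and is supported on the shell at $d$-distance $r$ or
$r+1$ from $\mathcal C$. The sets $\mathcal C^{r+1}$ are disjoint for different
clusters in $Z$. Summing the squares over these clusters gives
\begin{equation}
\mathcal N(Z)\le(\theta_j+\Lambda_jE)\,\mathcal N(Z^r)+\Lambda_jD\,\mathcal N(\partial),
\label{eq:B}
\end{equation}
where $\partial$ is the union of the shells.

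By the separation property, $\partial$ is at $d$-distance at least $r$ from every
cluster of level $j$ or higher. All clusters of lower level are light. We may
therefore apply Eq.~(\ref{eq:half}) $k_j=\lfloor4^jL/(10\ell)\rfloor$ times, because
$k_j(\ell+r_{j-1})<r$. This gives
$\mathcal N(\partial)\le2^{-k_j}\mathcal N(Z^{r_j})$.

Now $\ln(\Lambda_jD/\theta_j)=O(4^j\ln L)$, with a constant depending only on
$\lambda$. So we can fix $L=L(\lambda)$ such that $2^{-k_j}\Lambda_jD\le\theta_j$
for all $j$. Equation (\ref{eq:B}) then yields Eq.~(\ref{eq:ind}), which closes the
induction.

Finally, when Eq.~(\ref{eq:good}) holds, we can apply Eq.~(\ref{eq:half}) with
$j=J+1$ at least $\lfloor n/(2r_J)\rfloor$ times, starting from $\Omega=\{0\}$.
Thus
\[
\overline{\mu_0([-E,E])}\le4e^{-n}+4\cdot2^{-n/r_J}.
\]
Take the largest $n$ allowed by Eq.~(\ref{eq:En}). Since $r_J=n^{o(1)}$, this proves
the first bound in Eq.~(\ref{eq:soft}).

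\paragraph{E. Density matrix and the rigid lattice.---}

Let $E_m=W+U/2+D\ge\|h\|$. Consider the polynomial in $\omega$ proportional to
$\int_\omega^{E_m}(1-\omega'^2/E_m^2)^k\,d\omega'$ and equal to $1$ at $-E_m$.
On the spectrum it lies in $[0,1]$, and outside $[-E,E]$ it differs from the Fermi
step by at most $e^{-kE^2/E_m^2}$. Evaluated at $h$, it connects only sites at most
$2k+1$ apart. With $k=\lfloor(r-1)/2\rfloor$ we get
\[
\sum_{|y|>r}|P^F_{0y}|^2\le e^{-2kE^2/E_m^2}+\mu_0([-E,E]).
\]
Choosing $E=Ur^{-1/3}$ and $\gamma>3/4$ proves the second bound in
Eq.~(\ref{eq:soft}).

For the rigid lattice we use Theorem 2.1 and Proposition 2.2 of Ref.~\cite{AW},
which cover the uniform distribution. Let $\mathcal G=w^{-1}$ be the cavity Green's
function at $E+i0$. If $-\overline{\ln|t\mathcal G|}<\ln(z-1)$ for almost every $E$
in an interval, then almost surely ${\rm Im}\,\mathcal G>0$ at almost every such
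energy, and the spectrum in the interval is purely absolutely continuous.

To check the condition, take $\sigma=1-1/\ln z$. Averaging over one site energy
gives $\overline{|\mathcal G|^\sigma}\le W^{-\sigma}\ln z$. The cavity recursion then
gives
\[
\overline{|\mathcal G|^{-\sigma}}\le(W+|E|)^\sigma+e\,\beta^\sigma\ln z .
\]
By Jensen's inequality, $-\overline{\ln|t\mathcal G|}\le\frac12\ln z+O(\ln\ln z)$ at
fixed $W$ and $D$, uniformly for $|E|\le W$. This is below $\ln(z-1)$ for large $z$,
which completes the proof of Result 2.

\end{document}
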